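\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eo}{\mathbb{E}^{\circ}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\phat}{\hat p}
\newcommand{\Rid}{R^{\mathrm{id}}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\title{Good--Turing for neighborhoods at the minimax rate:\\
all frequencies and exponential confidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sample of size $n$ is drawn from an unknown distribution, and each value has a known neighborhood. How
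well can the same sample estimate the probability of the union of the neighborhoods of the values seen
exactly $k$ times? Yi showed that the leave-one-out estimator has worst-case mean squared error of order
$\sqrt k/n$ for $k\le n/2$, and left the minimax rate open for $2\le k\le n-1$. We determine this rate, up
to absolute constants, for all $1\le k\le n$. For $k\le n/2$ it is
\[
\frac{\min\{k,\log n\}^{3/2}}{nk}+\min\Bigl\{\frac1n,\frac1{k^{3/2}}\Bigr\}.
\]
Thus leave-one-out is rate-optimal exactly when $k=O(\log n)$, and risk $O(\sqrt{\log n}/n)$ is attainable
at every frequency. We also determine the minimax rate for identity neighborhoods, which is smaller by a
factor of up to $n^{1/3}$, and the minimax confidence radius for $k\le n/2$. Finally, the leave-one-out
error has exponential tails, uniformly over distributions and neighborhood maps. This answers a second
question of Yi, and a question of Maurer on the missing mass in metric spaces.
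\end{abstract}

\section{Introduction}\label{sec:intro}

How likely is the next observation to resemble a value that has been seen exactly $k$ times? Let
$S=(x_1,\dots,x_n)$ be an i.i.d.\ sample from an unknown distribution $D$ on a countable set $\cX$, and
give each value $x$ a known neighborhood $N(x)\subseteq\cX$. With $c_k(S)$ the set of values of
multiplicity $k$ in $S$, the quantity to be estimated is
\[
\theta(S)=D(G_k(S)),\qquad G_k(S)=\bigcup_{x\in c_k(S)}N(x).
\]
The identity map $N(x)=\{x\}$ gives the problem of \citet{good1953}. General maps were introduced by
\citet{feldman2026}, who studied the leave-one-out estimator
\[
\phat(S)=\frac1n\sum_{i=1}^n\1\{x_i\in G_k(S^{-i})\},
\]
where $S^{-i}$ omits the $i$th draw. They bounded its mean squared error by $O((k+\log n)/n)$.
\citet{yi2026} found its exact worst-case order, which is $\sqrt k/n$ for $k\le n/2$ and is already reached
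by the identity map. Yi also found the best possible rate over all estimators at $k=1$ and $k=n$, and asked
for the rate in between, and for confidence bounds better than those of Markov's inequality.

\paragraph{Results.}
Theorem~\ref{thm:minimax} gives the minimax risk for every $k$, both for the least favorable map and for
the identity map. The first of these is not monotone in $k$. It rises to $\sqrt{\log n}/n$ at
$k\asymp\log n$, falls back to $1/n$ at $k\asymp(\log n)^{3/2}$, stays there until $k\asymp n^{2/3}$, and
then decreases to $1/n^2$. In particular, a different estimator improves on the rate $\sqrt k/n$, for every
map, as soon as $k/\log n\to\infty$. Overlap, which does not affect the worst-case order of the
leave-one-out risk, does affect the minimax risk. Theorem~\ref{thm:confidence} gives the minimax confidence
radius. Theorem~\ref{thm:loo} is an exponential tail bound for $\phat$ itself, and
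Corollary~\ref{cor:metric} deduces a dimension-free sub-Gaussian bound for the missing mass in metric spaces.

\paragraph{The idea.}
Call $x$ uncovered if it lies in the neighborhood of no \emph{other} value seen $k$ times. The error of each
estimator we use is a sum, over uncovered $x$, of a function of the count of $x$. We show that such a sum
concentrates like a sum of independent variables. When its moment generating function is expanded, the
terms that survive correspond to sets of values that cover one another. Such a set can be recovered from one
vertex in each source component of a directed graph, and each of these components has at least two
vertices, so the surviving terms cost only a variance. It remains to choose a function of one count. The
Good--Turing correction is a discrete derivative of the occupancy numbers, and Poisson sampling leaves
almost no signal at Fourier frequencies above $\sqrt{(\log n)/k}$. Filtering these out lowers the variance,
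and a prior that oscillates just below this cutoff shows that nothing more can be gained.

\paragraph{What is not claimed.}
All results hold up to absolute constants, which we do not optimize. The lower bounds use an unbounded
alphabet and two specific maps; we do not find the minimax risk of each individual map. The confidence
bounds concern $k\le n/2$, and the estimator in Theorem~\ref{thm:confidence} depends on the confidence level.

Section~\ref{sec:setting} states the results and Section~\ref{sec:ineq} proves the exponential inequality.
Sections~\ref{sec:loo}--\ref{sec:lower} prove the theorems, and Section~\ref{sec:related} discusses earlier
work and what remains open.

\section{Setting and main results}\label{sec:setting}

\subsection{Setting}

The map $N\colon\cX\to2^\cX$ is arbitrary. We write $p_x=D(\{x\})$ and $\lambda_x=np_x$. The multiplicity of
$x$ in $S$ is $C_x$, and $\Phi_j$ is the number of values of multiplicity $j$. The letters $c,C$ without
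subscripts denote positive absolute constants that may change from line to line, and
$\lesssim,\gtrsim,\asymp$ hide such constants. Logarithms are natural.

An estimator $\tilde p$ is a function of $S$ that may depend on everything except $D$. The worst-map minimax
risk and confidence radius are
\begin{align*}
R^*_{n,k}&=\sup_{\cX,N}\,\inf_{\tilde p}\,\sup_D\,\E(\tilde p-\theta)^2,\\
r^*_{n,k}(\delta)&=\sup_{\cX,N}\,\inf\bigl\{r\ge0:\text{ some $\tilde p$ has }
\sup\nolimits_D\Pr\{\abs{\tilde p-\theta}>r\}\le\delta\bigr\}.
\end{align*}
Let $\Rid_{n,k}=\inf_{\tilde p}\sup_D\E(\tilde p-\theta)^2$ for the identity map on $\N$. The rates involve
\[
\mu=\frac n{k^{3/2}},\qquad v=\sqrt{\frac{n-k+1}{nk}},\qquad
\ell_t=\min\Bigl\{k,\ \log\frac{en}t\Bigr\}\quad(1\le t\le n).
\]
For $k\le n/2$ we have $v\asymp k^{-1/2}$, and $\mu$ is the largest possible order of $\E\Phi_k$.

\paragraph{Known bounds.}
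Theorem~5 of \citet{yi2026} states that, for $1\le k\le n$,
\begin{equation}\label{eq:yi}
\tfrac19\,g\le\sup_{\cX,D,N}\E(\phat-\theta)^2\le53\,g,\qquad g=\frac{k/n}{\sqrt{1+k(1-k/n)}},
\end{equation}
and that the lower bound holds for the identity map. Theorem~3 and Proposition~4 there give
$R^*_{n,1}\asymp1/n$ and $R^*_{n,n}\asymp1/n^2$.

\subsection{Main results}

\begin{theorem}[Minimax risk at every frequency]\label{thm:minimax}
For all integers $1\le k\le n$,
\[
R^*_{n,k}\asymp\frac{\ell_k^{3/2}}{nk}+\min\Bigl\{\frac1n,\frac vk\Bigr\},\qquad\qquad
\Rid_{n,k}\asymp\frac{\ell_k^{3/2}}{nk}+\frac vn .
\]
\end{theorem}

Table~\ref{tab:rates} compares these rates with~\eqref{eq:yi}. The ratio $R^*_{n,k}/\Rid_{n,k}$ is largest,
of order $n^{1/3}$, at $k\asymp n^{2/3}$. The estimators are explicit and use only the counts and the
neighborhood relation among observed values.

\begin{table}[ht]
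\centering
\begin{tabular}{cccc}
\toprule
range of $k$ & leave-one-out & $R^*_{n,k}$ & $\Rid_{n,k}$\\
\midrule
$[1,\,L]$ & $\sqrt k/n$ & $\sqrt k/n$ & $\sqrt k/n$\\
$[L,\,L^{3/2}]$ & $\sqrt k/n$ & $L^{3/2}/(nk)$ & $L^{3/2}/(nk)$\\
$[L^{3/2},\,L^3]$ & $\sqrt k/n$ & $1/n$ & $L^{3/2}/(nk)$\\
$[L^3,\,n^{2/3}]$ & $\sqrt k/n$ & $1/n$ & $1/(n\sqrt k)$\\
$[n^{2/3},\,n/2]$ & $\sqrt k/n$ & $k^{-3/2}$ & $1/(n\sqrt k)$\\
$[n/2,\,n]$ & $1/\sqrt{n-k+1}$ & $\sqrt{n-k+1}/n^2$ & $\sqrt{n-k+1}/n^2$\\
\bottomrule
\end{tabular}
\caption{Orders of the worst-case mean squared error for large $n$, with $L=\log n$.}
\label{tab:rates}
\end{table}

\begin{theorem}[Minimax confidence radius]\label{thm:confidence}
Let $1\le k\le n/2$, $1\le t\le n$ and $\delta=\min\{1,\mu\}e^{-t}$. Then
\[
r^*_{n,k}(\delta)\lesssim\sqrt{\frac tn\Bigl(1+\frac{\ell_t^{3/2}}k\Bigr)},
\]
and the reverse inequality holds whenever $t\ge t_0$, an absolute constant.
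\end{theorem}

The factor $\min\{1,\mu\}$ is needed because $\Pr\{\theta\ne0\}\le\E\Phi_k\lesssim\mu$, so that the radius
is zero for $\delta\ge C\mu$.

\begin{theorem}[Exponential tails for leave-one-out]\label{thm:loo}
For all $\cX$, $D$ and $N$, all $1\le k\le n/2$ and all $t\ge1$,
\[
\Pr\Biggl\{\abs{\phat-\theta}>C\Biggl(\sqrt{\frac{t\sqrt k}n}+\frac{kt}{n\log(e+t/\mu)}\Biggr)\Biggr\}\le e^{-t}.
\]
\end{theorem}

For $t\le\mu$ the radius is of order $\sqrt{g\log(1/\delta)}$ with $\delta=e^{-t}$, in place of the
$\sqrt{g/\delta}$ that follows from~\eqref{eq:yi}.

\begin{corollary}[Missing mass in general spaces]\label{cor:metric}
Let $x_1,\dots,x_n$ be i.i.d.\ from a law $\nu$ on any measurable space, and let
$\{(x,z):z\in N(x)\}$ be measurable. Put
\[
M=\nu\Bigl\{z:z\notin\bigcup_iN(x_i)\Bigr\},\qquad
\widehat M=\frac1n\#\Bigl\{i:x_i\notin\bigcup_{j\ne i}N(x_j)\Bigr\}.
\]
Then $\Pr\{\abs{\widehat M-M}>C\sqrt{t/n}\}\le e^{-t}$ for all $t\ge1$.
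\end{corollary}

\section{An exponential inequality for uncovered values}\label{sec:ineq}

In proving upper bounds we may assume that $\cX$ is finite and that every $p_x$ is positive. Indeed, values
of mass zero play no role. If $D$ is conditioned on larger and larger finite sets, then the probability and
the target of each fixed sample converge, so risk and tail bounds pass to the limit by Fatou's lemma.

\subsection{Poisson estimates}

Let $\pi_j(\lambda)=e^{-\lambda}\lambda^j/j!$. By Stirling's formula,
$\max_\lambda\pi_j(\lambda)=\pi_j(j)\le(j+1)^{-1/2}$, and $\pi_j(j)\ge1/(3\sqrt j)$ for $j\ge1$. Also
$\pi_j(j)$ decreases in $j$. We write $\Eo$ for expectation when the $C_x$ are independent Poisson variables
with means $\lambda_x$. The true law is this one conditioned on $\sum_xC_x=n$. Hence for $B\subseteq\cX$ and
counts $j_x$ with sum $j\le n$,
\begin{equation}\label{eq:density}
\Pr\{C_x=j_x\text{ for all }x\in B\}
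=\frac{\pi_{n-j}\bigl(n-\sum_{x\in B}\lambda_x\bigr)}{\pi_n(n)}\prod_{x\in B}\pi_{j_x}(\lambda_x).
\end{equation}
Since $\pi_j(\lambda)=\lambda\pi_{j-1}(\lambda)/j\le\lambda j^{-3/2}$, it follows that
$\E\Phi_k+\E\Phi_{k+1}\lesssim\mu$ for $k\le n/2$.

Below, $X$ denotes a Poisson variable with mean $\lambda$. We use the standard bounds
\begin{equation}\label{eq:mgf}
\log\E e^{a(Z-\E Z)}\le\tfrac12a^2\,\E\bigl[Z^2e^{\abs{aZ}}\bigr],\qquad
\log\E e^{a(X-\lambda)}\le\lambda a^2\quad(\abs a\le1),
\end{equation}
the first for any integrable $Z$ and real $a$.

\begin{lemma}[Point probabilities]\label{lem:poisson}
For $j\ge0$, $k\ge1$ and $0\le s\le1/2$,
\begin{equation}\label{eq:point}
\pi_j(\lambda)e^{s\abs{\lambda-j}}\le\frac{e^{js^2}}{\sqrt{j+1}},\qquad
\pi_k(\lambda)e^{s\abs{\lambda-k}}\le\frac{2\lambda e^{ks^2}}{k^{3/2}}.
\end{equation}
The variable $\zeta=(k-\lambda)\1\{X=k\}$ satisfies
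\begin{equation}\label{eq:zeta}
\E\bigl[\zeta^2e^{\abs\zeta/(4\sqrt k)}\bigr]\lesssim\frac\lambda{\sqrt k},\qquad
\log\E e^{a(\zeta-\E\zeta)}\le\lambda a^2\quad(\abs a\le1).
\end{equation}
\end{lemma}

\begin{proof}
For $\abs a\le1/2$ we have $\pi_j(\lambda)e^{a(\lambda-j)}=(e^{-a}/(1-a))^j\pi_j((1-a)\lambda)$ and
$e^{-a}/(1-a)\le e^{a^2}$. This gives the first bound in~\eqref{eq:point}. The second follows from the first
and $\pi_k=\lambda\pi_{k-1}/k$. Taking $s=1/(2\sqrt k)$ in it gives the first bound in~\eqref{eq:zeta}.
Finally, $\zeta-\E\zeta=(1-\pi_k(\lambda))\,\E[X-\lambda\mid\1\{X=k\}]$, so the last bound follows from
Jensen's inequality and~\eqref{eq:mgf}.
\end{proof}

\subsection{Counting closed sets}

\begin{lemma}[Closed sets]\label{lem:closed}
Consider a directed graph without loops on a finite set $B$, a subset $B_0\subseteq B$, and weights
$\gamma_x\ge0$. Call $V\subseteq B$ closed if $V=B_0\cup\{y:x\to y\text{ for some }x\in V\}$. Then
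\[
\sum_{V\text{ closed}}\ \prod_{x\in V}\gamma_x\le\prod_{x\in B}(1+\gamma_x^2).
\]
\end{lemma}

\begin{proof}
Let $V$ be closed. Among the strongly connected components of the graph induced on $V$, consider those that
are disjoint from $B_0$ and receive no edge from the rest of $V$. A vertex of such a component has an
in-neighbor in $V$, which lies in the same component and is not the vertex itself. So the component has at
least two vertices. Choose a vertex of largest weight from each such component, and let $R$ be the set of
chosen vertices. Then $V$ is exactly the set of vertices reachable from $B_0\cup R$, so $V\mapsto R$ is
injective. Each vertex of $R$ has its own partner in $V\setminus R$ of no larger weight, and therefore
\[
\prod_{x\in V}\gamma_x\le\prod_{x\in B}\max\{1,\gamma_x\}\prod_{x\in R}\min\{1,\gamma_x\}^2 .
\]
Sum over all $R\subseteq B$ and use $\max\{1,\gamma\}(1+\min\{1,\gamma\}^2)\le1+\gamma^2$.
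\end{proof}

\subsection{The inequality at fixed sample size}

\begin{proposition}\label{prop:key}
Let $J_x\subseteq\cX\setminus\{x\}$ be arbitrary sets, and put $\xi_x=\1\{C_x=k\}$ and
$h_x=\prod_{y\in J_x}(1-\xi_y)$. Let $Z_x$ be a function of $C_x$ with $\Eo Z_x=0$, and let
$\Lambda=\max_x\lambda_x$. Then
\[
\E\exp\Bigl(\sum_xh_xZ_x\Bigr)\le C\bigl(1+\sqrt n\,e^{-cn/\Lambda}\bigr)\prod_x\bigl(\Eo e^{2Z_x}\bigr)^{11}.
\]
\end{proposition}

\begin{proof}
Assume that the right side is finite. Put $M_x=\Eo e^{Z_x}\ge1$, $g_x=e^{Z_x}/M_x-1$ and
$\sigma_x^2=\Eo g_x^2$. Then $\Eo g_x=0$ and $e^{h_xZ_x}\le M_x(1+h_xg_x)$. Writing
$\1\{\sum_xC_x=n\}$ as a Fourier integral gives
\begin{equation}\label{eq:fourier}
\E\exp\Bigl(\sum_xh_xZ_x\Bigr)\le\frac{3\sqrt n}{2\pi}\prod_xM_x\int_{-\pi}^{\pi}\abs{F(\omega)}\,d\omega,
\qquad F(\omega)=\Eo\prod_xe^{\ii\omega C_x}(1+h_xg_x).
\end{equation}

\emph{Expansion.} Fix $\omega$ and define
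\[
a_x=\Eo e^{\ii\omega C_x},\quad b_x=\Eo e^{\ii\omega C_x}(1-\xi_x),\quad
u_x=\Eo e^{\ii\omega C_x}g_x,\quad u'_x=\Eo e^{\ii\omega C_x}g_x\xi_x .
\]
For $I\subseteq\cX$ let $J(I)=\bigcup_{x\in I}J_x$, so that
$\prod_{x\in I}h_x=\prod_{y\in J(I)}(1-\xi_y)$. Expand $\prod_x(1+h_xg_x)$ as a sum over $I$. By
independence, the term of $I$ in $F(\omega)$ is a product with the factor $u_x$ on $I\setminus J(I)$,
$u_x-u'_x$ on $I\cap J(I)$, $b_x$ on $J(I)\setminus I$, and $a_x$ elsewhere. Expanding the differences,
\begin{equation}\label{eq:expand}
\abs{F(\omega)}\le\sum_{U,V}\ \prod_{x\in U}\abs{u_x}\prod_{x\in V}\abs{u'_x}
\prod_{x\in J(I)\setminus I}\abs{b_x}\prod_{x\notin I\cup J(I)}\abs{a_x},
\end{equation}
where $I=U\cup V$ and the sum is over disjoint $U,V$ with $V\subseteq J(I)$.

\emph{Single factors.} Let $q_x=\pi_k(\lambda_x)$, $d_x=1-\abs{a_x}$ and $\alpha_x=1-d_x/3\in[2/3,1]$. Then
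$\abs{a_x}\le\alpha_x$. Averaging the bounds $\abs{b_x}\le\abs{a_x}+q_x$ and $\abs{b_x}\le1-q_x$ with
weights $1/3$ and $2/3$ gives
\[
\abs{b_x}\le\alpha_x-q_x/3\le\alpha_x(1-q_x/3).
\]
By the Cauchy--Schwarz inequality, $\abs{u'_x}\le\sigma_x\sqrt{q_x}\le\alpha_x(q_x/3)\gamma_x$, where
$\gamma_x=9\sigma_x/(2\sqrt{q_x})$. Since $g_x$ is centered, we also have
\[
\abs{u_x}\le\sigma_x\sqrt{1-\abs{a_x}^2}\le\sigma_x\sqrt{2d_x}\le3\sigma_x^2+d_x/6 .
\]

\emph{The sum over $V$.} Fix $U$. Let $B$ be a random subset of $\cX\setminus U$ that contains each $x$
independently with probability $q_x/3$. By the preceding bounds, the terms of~\eqref{eq:expand} with this
$U$ total at most $\prod_{x\in U}\abs{u_x}\prod_{x\notin U}\alpha_x$ times
\[
\sum_V\Pr\{B\cap J(U\cup V)=V\}\prod_{x\in V}\gamma_x
\le\E\prod_{x\in B}(1+\gamma_x^2)\le\prod_x(1+7\sigma_x^2).
\]
The first inequality is Lemma~\ref{lem:closed}, with $B_0=B\cap J(U)$ and with $x\to y$ when $y\in J_x$. The
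second uses $q_x\gamma_x^2/3=27\sigma_x^2/4$.

\emph{Conclusion.} Sum over $U$ and use $\alpha_x+\abs{u_x}\le(1-d_x/6)(1+4\sigma_x^2)$ to get
\[
\abs{F(\omega)}\le\exp\Bigl(-\frac16\sum_xd_x\Bigr)\prod_x(1+\sigma_x^2)^{11}.
\]
For $\abs\omega\le\pi$ we have
$d_x=1-e^{-\lambda_x(1-\cos\omega)}\gtrsim\min\{\lambda_x\omega^2,1\}\ge\lambda_x\min\{\omega^2,1/\Lambda\}$.
So the exponential has integral $O(n^{-1/2}+e^{-cn/\Lambda})$. Insert this in~\eqref{eq:fourier} and use
$1+\sigma_x^2=\Eo e^{2Z_x}/M_x^2$ and $M_x\ge1$.
\end{proof}

\subsection{A family of estimators}

From now on $J_x=\{y\ne x:x\in N(y)\}$ and $\rho_x=\1\{x\in N(x)\}$. Thus $h_x$ indicates that $x$ is
uncovered, and $\1\{x\notin G_k(S)\}=h_x(1-\rho_x\xi_x)$. For a real function $\psi$ that vanishes outside
$\{1,\dots,2k\}$, define
\[
\tilde p_\psi=1-\frac1n\sum_xh_x\bigl(C_x-\rho_x\psi(C_x)\bigr).
\]
Only observed values contribute to the sum. The error is $n(\tilde p_\psi-\theta)=Y_1+Y_2$, where
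\[
Y_1=\sum_xh_x(\lambda_x-C_x),\qquad Y_2=\sum_xh_x\rho_x\bigl(\psi(C_x)-\lambda_x\xi_x\bigr).
\]
For the identity map every $h_x$ equals one, and so $Y_1=0$.

\begin{proposition}\label{prop:transfer}
Let $W=\psi(X)-\lambda\1\{X=k\}$ and $0<s\le1/4$. Suppose that for every $\lambda>0$,
\[
\abs{\E W}\le b\lambda,\qquad\log\E e^{\pm2s(W-\E W)}\le\sigma^2\lambda s^2 .
\]
Let $t\ge1$, and assume that $k\le n^{4/5}$ or $t\ge\frac15\log n$. Then each of the inequalities
\[
\abs{Y_1}\le44ns+4t/s,\qquad\abs{Y_2}\le nb+11\sigma^2ns+4t/s
\]
fails with probability at most $Ce^{-t}$. The bound on $Y_1$ needs no hypothesis on $W$.
\end{proposition}

\begin{proof}
Let $W_x=\psi(C_x)-\lambda_x\xi_x$. Centering each $W_x$ under $\Eo$ changes $Y_2$ by at most $nb$. Apply
Proposition~\ref{prop:key} with $Z_x=\pm s(\lambda_x-C_x)$ and with $Z_x=\pm s\rho_x(W_x-\Eo W_x)$. By
\eqref{eq:mgf} and Markov's inequality, each failure probability is at most
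$C(1+\sqrt ne^{-cn/\Lambda})e^{-4t}$. This suffices if $t\ge\frac15\log n$, if $n$ is bounded, or if
$\Lambda\le n^{9/10}$.

In the remaining case $k\le n^{4/5}$, $t<\frac15\log n$ and $n$ is large. Call $x$ heavy if
$\lambda_x>n^{9/10}$. By Chernoff's bound, every heavy value has $C_x>2k$ except with probability
$n^{1/10}\exp(-n^{9/10}/8)\le Ce^{-t}$. Delete the heavy values from all the sets $J_x$. Then split each
heavy $x$ into $\lceil n^{1/10}\rceil$ values of equal mass, assigning its draws to them uniformly at random.
Give each new value the set $J_x$, and $\rho=0$. If every heavy value has $C_x>2k$, these changes alter
neither $Y_1$ nor $Y_2$. The first paragraph applies to the new system, in which $\Lambda\le n^{9/10}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:loo} and Corollary~\ref{cor:metric}}\label{sec:loo}

\begin{proof}[Proof of Theorem~\ref{thm:loo}]
It is enough to prove the bound with $Ce^{-t}$ on the right, because replacing $t$ by $t+\log C$ changes the
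radius by a bounded factor. If $k>n^{4/5}$ and $t<\frac15\log n$, note that $\phat=\theta=0$ unless
$\Phi_k+\Phi_{k+1}>0$. That event has probability at most $C\mu\le Cn^{-1/5}\le Ce^{-t}$. We may therefore
assume the condition on $k$ and $t$ in Proposition~\ref{prop:transfer}.

Deleting a copy of $x$ does not change $h_x$. Hence $\phat=\tilde p_\psi$ with
$\psi(j)=(k+1)\1\{j=k+1\}$. Since $(k+1)\pi_{k+1}=\lambda\pi_k$, we have $\E W=0$, and
\eqref{eq:point} gives, for $\abs a\le1/2$,
\[
\E\bigl[W^2e^{\abs{aW}}\bigr]=\lambda(k+1)\bigl(\pi_k(\lambda)e^{\abs a(k+1)}
+\pi_{k+1}(\lambda)e^{\abs a\lambda}\bigr)\le2\lambda\sqrt{2k}\,e^{3\abs ak}.
\]
By~\eqref{eq:mgf}, we can take $b=0$ and $\sigma^2=6\sqrt k\,e^{6sk}$. Put $y=sk$. For each
$y\in(0,k/4]$, except with probability $Ce^{-t}$,
\[
\abs{\phat-\theta}\lesssim\frac kn\Bigl(\mu ye^{6y}+\frac ty\Bigr).
\]
Let $u=t/\mu$. If $u\le1$, the choice $y=\sqrt u/4$ gives the first term of the radius. If $u>1$, the choice
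$y=\frac1{12}\log(e+u)$ gives the second term, provided that $y\le k/4$. If this $y$ exceeds $k/4$, the
second term equals $k^{-1/2}u/\log(e+u)\gtrsim k^{-1/2}y\gtrsim1$, and the claim is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:metric}]
We may assume $n\ge2$ and $t\le n$. Draw $y_1,\dots,y_m$ independently from $\nu$. Conditionally on them,
apply Theorem~\ref{thm:loo} with $k=1$ to the uniform law on $\{1,\dots,m\}$ and the map
$a\mapsto\{b:y_b\in N(y_a)\}$. The radius is $O(\sqrt{t/n})$. The sampled indices $a_1,\dots,a_n$ are
distinct with probability tending to one as $m\to\infty$. Given that they are, the points $x_i=y_{a_i}$ are
i.i.d.\ from $\nu$, and $1-\phat=\widehat M$. Moreover $1-\theta$ is the fraction of the $y_b$ outside
$\bigcup_iN(x_i)$, whose mean distance from $M$ is at most $n/m+m^{-1/2}$. Let $m\to\infty$.
\end{proof}

\section{Upper bounds in Theorems~\ref{thm:minimax} and~\ref{thm:confidence}}\label{sec:upper}

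For Theorem~\ref{thm:confidence} it suffices to obtain failure probability $C\delta$. Indeed, one can then
replace $t$ by $t+\log C$, and the claim is trivial if this exceeds $n$.

\subsection{A filtered Good--Turing correction}

Let $L\ge1$ and $k\ge40L$, and put $w=\sqrt{40L/k}\le1$. Define, with $K(0)=w/\pi$,
\begin{gather*}
K(y)=\frac{\sin(wy)}{\pi y}\,e^{-y^2/(2k)},\qquad
\eta(j)=\bigl(K(j-k)-K(j-k+1)\bigr)\1\{\abs{j-k}\le k/2\},\\
\psi_L(j)=k\1\{j=k\}+j\,\eta(j-1).
\end{gather*}
For $\psi=\psi_L$ we have $W=\zeta+\chi$, with $\zeta$ as in Lemma~\ref{lem:poisson} and $\chi=X\eta(X-1)$.

\begin{lemma}[Bias and variance]\label{lem:kernel}
For every $\lambda>0$,
\[
\abs{\E W}\lesssim\lambda e^{-L},\qquad\abs\chi\lesssim L,\qquad\E\chi^2\lesssim\lambda L^{3/2}/k .
\]
\end{lemma}

\begin{proof}
Since $w\ge k^{-1/2}$, differentiation gives $\abs{K'(y)}\lesssim w^2/(1+w\abs y)$. Hence
$\abs\eta\lesssim w^2$ and $\sum_j\eta(j)^2\lesssim w^3$. It follows that $\abs\chi\lesssim kw^2\lesssim L$
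and
\[
\E\chi^2=\lambda\sum_j(j+1)\pi_j(\lambda)\eta(j)^2\lesssim\lambda\sqrt k\,w^3\lesssim\lambda L^{3/2}/k .
\]

For the bias, note that $\E W/\lambda=\E\eta(X)-\pi_k(\lambda)+\pi_{k-1}(\lambda)$. If $\lambda<k/4$, each of
the three terms is at most a constant times $\Pr\{X\ge k/2\}\le e^{k/4}2^{-k/2}\le e^{-L}$. Let
$\lambda\ge k/4$. Dropping the indicator in $\eta$ changes it by $O(e^{-k/8})$, so it suffices to show that
$\E K(X-j)=\pi_j(\lambda)+O(e^{-L})$ for $j\in\{k-1,k\}$. If $\Gamma$ is normal with mean zero and variance
$1/k$, then
\[
\E K(X-j)=\E_\Gamma\,\frac1{2\pi}\int_{\Gamma-w}^{\Gamma+w}e^{-\ii j\omega}e^{\lambda(e^{\ii\omega}-1)}\,d\omega .
\]
The same normalized integral over $[-\pi,\pi]$ equals $\pi_j(\lambda)$. If $\abs\Gamma\le w/2$, the interval
of integration contains $[-w/2,w/2]$ and lies in $[-\pi,\pi]$. The two integrals then differ by at most
$e^{-\lambda(1-\cos(w/2))}\le e^{-\lambda w^2/10}\le e^{-L}$. Otherwise they differ by at most two, and this
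has probability at most $2e^{-kw^2/8}\le2e^{-L}$.
\end{proof}

\subsection{The range \texorpdfstring{$k\le\min\{n^{2/3},n/2\}$}{of small k}}

Here $\mu\ge1$, $v\asymp k^{-1/2}$ and $\log(en/k)\asymp\log(en)$. We will use two consequences of the
Cauchy--Schwarz inequality, \eqref{eq:mgf}, \eqref{eq:zeta} and Lemma~\ref{lem:kernel}. If $sL\lesssim1$ and
$s\le1/4$, then $\psi_L$ satisfies the hypotheses of Proposition~\ref{prop:transfer} with $b\lesssim e^{-L}$
and
\begin{equation}\label{eq:sigma}
\sigma^2\lesssim1+L^{3/2}/k,\qquad\text{and even with}\quad
\sigma^2\lesssim k^{-1/2}+L^{3/2}/k\quad\text{if }s\le\frac1{16\sqrt k}.
\end{equation}

\paragraph{Risk.}
Let $L=\log(en)$. If $k<40L$, use $\phat$. By~\eqref{eq:yi} its risk is
$O(\sqrt k/n)=O(\ell_k^{3/2}/(nk))$.

If $k\ge40L$, use $\tilde p_{\psi_L}$. Put $\sigma_0^2=k^{-1/2}+L^{3/2}/k$ and $s=1/(16\sigma_0\sqrt n)$.
Since $n\sigma_0^2\ge n/\sqrt k\ge\max\{k,n^{2/3}\}$, the second bound in~\eqref{eq:sigma} applies.
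Proposition~\ref{prop:transfer} gives $\Pr\{\abs{Y_2}>Ct\sigma_0\sqrt n\}\le Ce^{-t}$ for all $t\ge1$, and so
$\E Y_2^2\lesssim n\sigma_0^2$. In the same way, $s=1/(4\sqrt n)$ gives $\E Y_1^2\lesssim n$. The risk is
therefore $O((1+\sigma_0^2)/n)$ for every map, and $O(\sigma_0^2/n)$ for the identity map, where $Y_1=0$.
These are the bounds of Theorem~\ref{thm:minimax}.

\paragraph{Confidence.}
Let $L=\log(en/t)$. If $k<40L$, then $t/\mu=k^{3/2}t/n\lesssim1$ and $\ell_t\asymp k$. Theorem~\ref{thm:loo}
gives the radius $O((t\sqrt k/n)^{1/2})$, as required.

If $k\ge40L$, then $\ell_t=L$ and we use $\tilde p_{\psi_L}$. Put $\sigma_1^2=1+L^{3/2}/k$ and
$s=\sqrt{t/n}/(4\sigma_1)$. Then $sL\lesssim1$ and $nb\lesssim t\le\sqrt{nt}$. By
Proposition~\ref{prop:transfer} and the first bound in~\eqref{eq:sigma},
$\abs{Y_1}+\abs{Y_2}\lesssim\sigma_1\sqrt{nt}$ except with probability $Ce^{-t}$.

\subsection{The remaining frequencies}

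Use the empirical estimator $\bar p=\frac1n\sum_i\1\{x_i\in G_k(S)\}$, which is exact when $\Phi_k=0$. For a
set $B$ of size $a$ with $1\le a\le n/k$, let $E_B$ be the event that $C_x=k$ for all $x\in B$, and put
\[
N(B)=\bigcup_{x\in B}N(x),\qquad Z_B=\sum_i\1\{x_i\in N(B)\}-nD(N(B)),\qquad
d_B=\sum_{x\in B}\abs{k-\lambda_x}.
\]
If $c_k(S)=B$, then $E_B$ holds and $n(\bar p-\theta)=Z_B$. Given $E_B$, the variable $Z_B$ is a constant
plus a binomial variable with $n-ak$ trials and success probability $q=D(N(B)\setminus B)/(1-D(B))$, where
$q=0$ if $D(B)=1$. Its conditional mean is $\sum_{x\in B}(k-\lambda_x)(\1\{x\in N(B)\}-q)$, of absolute value
at most $d_B$. Hence, by Hoeffding's lemma for the second bound,
\begin{equation}\label{eq:cond}
\E[Z_B^2\mid E_B]\le n-ak+d_B^2,\qquad\E[e^{s\abs{Z_B}}\mid E_B]\le2e^{sd_B+ns^2/8}\quad(s\ge0).
\end{equation}
For the identity map $q=0$, and the first bound improves to $d_B^2$.

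\paragraph{The case $n^{2/3}<k\le n/2$.}
Now $\mu<1$. By~\eqref{eq:density} and~\eqref{eq:point}, for $0\le s\le1/2$,
\begin{equation}\label{eq:sumB}
\sum_{\abs B=a}\Pr(E_B)e^{sd_B}\le\frac{3\sqrt n}{\sqrt{n-ak+1}}\,\frac{(2\mu)^a}{a!}\,e^{aks^2}
\lesssim\mu\,\frac{a^{3/2}2^a}{a!}\,e^{aks^2}.
\end{equation}
The last step is clear if $ak\le n/2$. Otherwise $a\ge2$ and $\sqrt n\,\mu=(n/k)^{3/2}\le(2a)^{3/2}$, so that
$\sqrt n\,\mu^a\le(2a)^{3/2}\mu$.

Taking $s=1/(2\sqrt k)$ and summing over $a$ gives $\sum_B\Pr(E_B)(1+d_B^2/k)\lesssim\mu$. By
\eqref{eq:cond}, the risk is $O(\mu/n)=O(k^{-3/2})$ for every map, and $O(k\mu/n^2)=O(1/(n\sqrt k))$ for the
identity map. Since $ak\le n$, the bounds \eqref{eq:cond} and~\eqref{eq:sumB} also give
\[
\E\bigl[e^{sn\abs{\bar p-\theta}}\1\{\Phi_k>0\}\bigr]\lesssim\mu e^{2ns^2}.
\]
With $s=\frac12\sqrt{t/n}$ we obtain $\Pr\{\abs{\bar p-\theta}>3\sqrt{t/n}\}\lesssim\mu e^{-t}$.

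\paragraph{The case $k>n/2$.}
Only $a=1$ occurs. Put $j=n-k$. By \eqref{eq:density}, \eqref{eq:cond} and~\eqref{eq:point} with
$s=1/(2\sqrt{j+1})$,
\[
n^2\,\E(\bar p-\theta)^2\le3\sqrt n\sum_x\pi_k(\lambda_x)\,\pi_j(n-\lambda_x)\bigl(j+(n-\lambda_x-j)^2\bigr)
\lesssim\sqrt n\,\mu\sqrt{j+1}\lesssim\sqrt{j+1}.
\]
Here $\sqrt{j+1}/n^2\asymp v/n\asymp\min\{1/n,v/k\}$. This completes the upper bounds.\qed

\section{Lower bounds in Theorems~\ref{thm:minimax} and~\ref{thm:confidence}}\label{sec:lower}

All constructions use $\cX=\N$. We need the Bretagnolle--Huber inequality
\citep[see][Lemma~2.6]{tsybakov2009}: for probability measures $P,Q$ and any event $E$,
\begin{equation}\label{eq:bh}
P(E)+Q(E^c)\ge\tfrac12e^{-\mathrm{KL}(P\|Q)}.
\end{equation}

\subsection{A Dirichlet prior}

\begin{lemma}\label{lem:dirichlet}
For all $1\le k\le n$ we have $\Rid_{n,k}\gtrsim v/n$.
\end{lemma}

\begin{proof}
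Let $j=n-k$, $m=\max\{1,\lfloor n/(2k)\rfloor\}$ and $\beta=n+1-mk$. Then $mk\ge n/4$ and
$\beta\ge(j+1)/2$. Draw $D$ from the Dirichlet law with weight $k$ on each of $1,\dots,m$ and weight
$\beta/(2n)$ on each of $2n$ further values. Let $T$ be the number of $x\le m$ with $C_x=k$.

The posterior is Dirichlet with total weight $2n+1$. The set $c_k(S)$ has posterior weight at least $2kT$.
Its complement has weight at least $\beta/2$, because at least $n$ of the further values are unseen. The
variance formula for the beta law gives
$\operatorname{Var}(\theta\mid S)\ge kT\beta/((2n+1)^2(2n+2))$. Since $p_1$ has the law
$\mathrm{Beta}(k,j+1)$,
\[
\frac{\E T}m=\binom nk\frac{\mathrm B(2k,2j+1)}{\mathrm B(k,j+1)}
=\frac{\binom{2k}k\binom{2j}j}{2\binom{2n}n}\gtrsim\sqrt{\frac n{k(j+1)}} .
\]
The Bayes risk $\E\operatorname{Var}(\theta\mid S)$ is therefore at least $cv/n$.
\end{proof}

\subsection{A constant map}

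\begin{lemma}\label{lem:constant}
Let $N(x)=\{1\}$ for all $x$, and let $k\le n/2$ and $1\le t\le n$. For every estimator there is a $D$ with
$\Pr\{\abs{\tilde p-\theta}\ge\frac1{10}\sqrt{t/n}\}\gtrsim\min\{1,\mu\}e^{-t}$.
\end{lemma}

\begin{proof}
Let $m=\lfloor n/(2k)\rfloor$, $\beta=1-mk/n\ge1/2$ and $\varepsilon=\frac15\sqrt{t/n}$. The two laws
$D_\pm$ give mass $k/n$ to each of $3,\dots,m+2$, and have $p_1=\beta(\frac12\pm\varepsilon)$ and
$p_2=\beta(\frac12\mp\varepsilon)$. Let $T$ be the number of $x\ge3$ with $C_x=k$. By~\eqref{eq:density},
$\E T\asymp m/\sqrt k\asymp\mu$ and $\E T(T-1)\lesssim\mu^2$; for the latter, note that $m\ge2$ implies
$k\le n/4$. Hence $\Pr\{T>0\}\ge(\E T)^2/\E T^2\gtrsim\min\{1,\mu\}$.

Condition on the positions and values of the draws outside $\{1,2\}$, whose law is the same under $D_+$ and
$D_-$. If $T>0$, then $\theta=p_1$, and the two values of $p_1$ differ by at least $\varepsilon$. The
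conditional laws of the other draws have divergence at most $4n\varepsilon^2/(\frac14-\varepsilon^2)\le t$.
By~\eqref{eq:bh}, the conditional probability of an error of at least $\varepsilon/2$, averaged over the two
laws, is at least $e^{-t}/4$.
\end{proof}

\subsection{An oscillating prior}

\begin{lemma}\label{lem:oscillating}
There is an absolute constant $\kappa$ with the following property. Let $N$ be the identity map, let
$1\le t\le n$, and suppose that $\ell_t^3\ge\kappa k$. For every estimator there is a $D$ with
\[
\Pr\Bigl\{\abs{\tilde p-\theta}\ge c\sqrt{t\,\ell_t^{3/2}/(nk)}\Bigr\}\ge e^{-56t}.
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell_t$. The hypothesis gives $\sqrt\kappa\le\ell\le k\le\ell^3$ and $n/t\ge e^{\ell-1}$. Taking
$\kappa$ large, we may thus assume that $\ell$ and $k$ are large and that $n/t\ge k^{10}$. The constants
$c,C$ below do not depend on $\kappa$. Put
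\[
w=\sqrt{\frac\ell{32k}},\qquad m=\Bigl\lfloor\frac n{8k}\Bigr\rfloor,\qquad
\varepsilon=\Bigl(\frac{t\sqrt k}{mw}\Bigr)^{1/2}.
\]

\emph{One value.} Under $\Q_0$, let $\lambda$ have the gamma density $\pi_{k-1}(\lambda)$, and let $X$ be
Poisson with mean $\lambda$. The marginal law of $X$ is
\[
f(j)=\int_0^\infty\pi_j(\lambda)\pi_{k-1}(\lambda)\,d\lambda=\binom{j+k-1}j2^{-j-k}.
\]
It satisfies $f(j)\le k^{-1/2}$, $f(k)\gtrsim k^{-1/2}$ and $(k+1)f(k+1)=kf(k)$. Define
\[
u(\lambda)=\operatorname{Im}\int_0^w\exp\bigl(2\lambda(1-e^{-\ii\omega})-2\ii k\omega\bigr)\,d\omega,
\qquad\text{so that}\quad\abs{u(\lambda)}\le e^{\lambda w^2}.
\]
Given $X=j$, the law of $\lambda$ is gamma with shape $k+j$ and rate $2$. The conditional mean of the
integrand is therefore $e^{\ii\omega(j-k)}$, and
\[
r(j):=\E_0[u\mid X=j]=\int_0^w\sin(\omega(j-k))\,d\omega .
\]
Parseval's identity gives $\sum_jr(j)^2\le\pi w$, so $\E_0r(X)^2\le\pi w/\sqrt k$. With
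$\zeta=(k-\lambda)\1\{X=k\}$, the relation $\lambda\pi_k=(k+1)\pi_{k+1}$ gives $\E_0\zeta=0$ and
\[
\E_0[\zeta u]=kf(k)r(k)-(k+1)f(k+1)r(k+1)=-kf(k)(1-\cos w).
\]

Let $\tilde u$ be $u\1\{\lambda\le8k\}$ minus its mean under $\Q_0$. The discarded part is negligible:
since $2w^2\le1/16$ and $\E_0e^{\lambda/2}=2^k$, we have
$\E_0[u^2\1\{\lambda>8k\}]\le e^{-7k/2}2^k\le e^{-2k}$. As $w^2\ge1/(32k)$, $\E_0\zeta^2\lesssim\sqrt k$
by~\eqref{eq:zeta}, and $k$ is large, we obtain
\begin{equation}\label{eq:perturb}
\E_0\bigl(\E_0[\tilde u\mid X]\bigr)^2\le4w/\sqrt k,\qquad\abs{\E_0[\zeta\tilde u]}\gtrsim\sqrt k\,w^2 .
\end{equation}
Also $\abs{\tilde u}\le2e^{\ell/4}$ and $\varepsilon^2\lesssim k^2t/n\lesssim\ell^6e^{-\ell}$, so
$\abs{\varepsilon\tilde u}\le1$. Let $\Q_1$ have density $1+\varepsilon\tilde u(\lambda)\in[0,2]$ with
respect to $\Q_0$.

\emph{Many values.} Take $m$ independent copies $(\lambda_x,C_x)$ of $(\lambda,X)$, and keep the names
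$\Q_0,\Q_1$ for the product laws. Bounding the divergence of each count by its $\chi^2$-divergence and
using~\eqref{eq:perturb}, the two laws of $(C_1,\dots,C_m)$ have divergence at most
$4m\varepsilon^2w/\sqrt k=4t$. Let $\tau=\sum_{x\le m}(k-\lambda_x)\xi_x$. Then $\E_0\tau=0$ and
\[
\Delta:=\tfrac14\abs{\E_1\tau}\gtrsim m\varepsilon\sqrt k\,w^2\gtrsim\sqrt{mt\,\ell^{3/2}} .
\]
For $i\in\{0,1\}$ we have $\E_i\lambda\le2k$. So \eqref{eq:mgf} and~\eqref{eq:zeta} give
$\log\E_ie^{\pm a(\tau-\E_i\tau)}\le Cm\sqrt k\,a^2$ for $0\le a\le1/(4\sqrt k)$. The choice
$a=(t/(m\sqrt k))^{1/2}$ lies in this range, and $a\Delta\gtrsim\kappa^{1/4}t$. For large $\kappa$,
\[
\Q_i\{\abs{\tau-\E_i\tau}>\Delta\}\le e^{-10t}.
\]

Let $H=\sum_{x\le m}\lambda_x$ and $T=\sum_{x\le m}C_x$, and let $\mathcal E$ be the event that $H\le n/2$
and $\abs{T-H}\le5\sqrt{nt}$. Since $\E_ie^{H/2}\le2^{(k+1)m}\le2^{n/4}$, and $T$ is Poisson with mean $H$
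given the $\lambda_x$, we have $\Q_i(\mathcal E^c)\le e^{-n/14}+2e^{-25t/2}\le e^{-10t}$.

\emph{Fixed sample size.} When $H\le n/2$, let $D$ give mass $\lambda_x/n$ to each $x\le m$ and the remaining
mass to $m+1$. Given the counts, the order of the sample is uniform whatever $D$ is. We may therefore regard
$\tilde p$ as a randomized function of $(C_1,\dots,C_m)$, defined arbitrarily when $T>n$. Put
$\hat\tau=k\sum_{x\le m}\xi_x-n\tilde p$. On $\mathcal E$ the value $m+1$ has count $n-T\ge n/4>k$, so
$n\abs{\tilde p-\theta}=\abs{\hat\tau-\tau}$. By~\eqref{eq:bh}, some $i$ satisfies
$\Q_i\{\abs{\hat\tau-\E_i\tau}\ge2\Delta\}\ge e^{-4t}/4$. For this $i$,
\[
\Q_i\bigl(\mathcal E\cap\{\abs{\hat\tau-\tau}\ge\Delta\}\bigr)\ge\tfrac14e^{-4t}-2e^{-10t}\ge e^{-6t}.
\]
By~\eqref{eq:density}, the probability of the counts under $D^n$ is their Poisson probability times
$\pi_{n-T}(n-H)/\pi_n(n)$. We have $\pi_j(y)\ge\pi_j(j)e^{-(j-y)^2/y}$ for $y>0$, and
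$\pi_j(j)\ge\pi_n(n)$ for $j\le n$. Hence this ratio is at least $e^{-50t}$ on $\mathcal E$. It follows that
some $D$ has $\Pr\{\abs{\tilde p-\theta}\ge\Delta/n\}\ge e^{-56t}$. Since $m\asymp n/k$, this is the claim.
\end{proof}

\subsection{Completion of the proofs}

\paragraph{Theorem~\ref{thm:minimax}.}
Lemma~\ref{lem:dirichlet} gives $\Rid_{n,k}\gtrsim v/n$. This also covers the term $\ell_k^{3/2}/(nk)$ in
two cases: if $k>n/2$, because then $\ell_k\le2$ and $v\ge1/n$; and if $k\le n/2$ and $\ell_k^3<\kappa k$,
because then the term is $O(1/(n\sqrt k))$. Otherwise $\ell_1^3\ge\ell_k^3\ge\kappa k$, and
Lemma~\ref{lem:oscillating} with $t=1$ gives $\Rid_{n,k}\gtrsim\ell_k^{3/2}/(nk)$.

Since $R^*_{n,k}\ge\Rid_{n,k}$, it remains to show $R^*_{n,k}\gtrsim\min\{1/n,v/k\}$. For $k>n/2$ this
follows from $v/k\le2v/n$. For $k\le n/2$, Lemma~\ref{lem:constant} with $t=1$ gives
$R^*_{n,k}\gtrsim\min\{1,\mu\}/n\asymp\min\{1/n,v/k\}$.

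\paragraph{Theorem~\ref{thm:confidence}.}
Let $t\ge t_0$ with $t_0$ large. Lemma~\ref{lem:constant}, applied with $t/2$, gives an error of order
$\sqrt{t/n}$ with probability greater than $\delta$. This suffices if $\ell_t^3<\kappa k$, since then
$\ell_t^{3/2}/k\le\sqrt\kappa$. Otherwise apply also Lemma~\ref{lem:oscillating} with $t/112$. As
$\ell_{t/112}\ge\ell_t$, it gives an error of at least $c(t\ell_t^{3/2}/(nk))^{1/2}$ with probability at
least $e^{-t/2}>\delta$.\qed

\section{Related work and discussion}\label{sec:related}

The closest work is \citet{yi2026}, whose formulation of the minimax problem we follow. The proof of Lemma~6
there bounds a covariance by counting pairs of values that cover each other, and Lemma~\ref{lem:closed} can
be seen as an extension of that count to all orders. Encoding a set by a few of its vertices is a familiar
device in enumeration, as in \citet{kleitman1982}. The only earlier Good--Turing result used in our proofs is
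the upper bound in~\eqref{eq:yi}, for $k=O(\log n)$.

For the identity map, \citet{mcallester2000} proved high-probability bounds for the Good--Turing estimator,
and \citet{painsky2022} proved the mean squared error bound $O(\sqrt k/n)$. \citet{drukh2005} combined it
with the empirical estimator at large frequencies. The idea of improving on both by a linear combination of
nearby occupancy numbers is due to \citet{acharya2013}, whose estimator of the vector of masses, over all
frequencies, is optimal up to logarithmic factors. What Theorem~\ref{thm:minimax} adds in that setting is
the exact order at each single $k$, including the logarithm.

Dirichlet priors were used for the missing mass by \citet{rajaraman2017}. The power $3/2$ in our rates has
the same source as the factor $\sqrt{\log n}$ in the estimation of normal mixture densities
\citep{kim2014}, where sinc kernels are also used; here the derivative of a mixture is being estimated.
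Perturbations of a gamma prior appear in the Poisson lower bounds of \citet{polyanskiy2021}.

For metric balls, \citet[Theorem~2.1]{maurer2022} bounds the mean square of $\widehat M-M$ by $7/n$, using
an argument that he credits to Sourav Chatterjee, and asks whether higher-moment or exponential bounds
exist. His two-sided exponential bounds depend on a local packing number. Corollary~\ref{cor:metric} needs
no such parameter, even though $M$ and $\widehat M$ can each have variance of constant order.

\paragraph{Open problems.}
One would like to describe the minimax risk of a given map in terms of its overlap structure. We do not know
whether one estimator can attain the radius of Theorem~\ref{thm:confidence} at all confidence levels
simultaneously. The proof of Proposition~\ref{prop:key} does not use the particular form of the event
$\{C_x=k\}$, so it applies to windows of frequencies as well, but we have not determined the minimax rates
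for windows.

\end{document}
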